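\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\newcommand{\Zn}[1]{\Z/#1\Z}
\newcommand{\ZZ}[1]{\Z/2\Z\oplus\Z/#1\Z}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}

\title{Torsion groups of elliptic curves over individual cubic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The 26 torsion groups of elliptic curves over cubic fields are known, but the list of those occurring over a given cubic field has been worked out only in a few cases. We take up three problems studied by Najman. First, for a complex cubic field in which 2 is inert, we show that under explicit conditions on the class number and the fundamental unit the whole list can be read off from the splitting of $3$, $5$, $7$ and $11$. For a positive proportion of all cubic fields this determines the list up to the single group $\Zn{11}$. Secondly, we show that the smallest cubic field over which $\Zn{20}$ occurs has discriminant $-152$, which completes the table of smallest fields. Finally, we bound by $C^{\omega(\Delta)}$ the number of elliptic curves over a cubic field of discriminant $\Delta$ whose torsion is parametrized by a modular curve of genus at least 2.
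\end{abstract}

\section{Introduction.}

For a number field $K$, let $\Phi(K)$ be the set of torsion groups of elliptic curves over $K$. Mazur \cite{maz1} proved that $\Phi(\Q)$ is the set $S_0$ of the fifteen groups
$$\Zn n,\ n=1,\ldots,10,12,\qquad \ZZ{2n},\ n=1,\ldots,4.$$
Over cubic fields, Jeon, Kim and Schweizer \cite{jks} found the groups that occur infinitely often. The classification was completed by Derickx, Etropolski, van Hoeij, Morrow and Zureick-Brown \cite{dehmz}. There are eleven further groups, which we divide into the sets
$$S_1=\{\Zn{11},\ \Zn{14},\ \Zn{15},\ \ZZ{10},\ \ZZ{12}\},$$
$$S_2=\{\Zn{13},\ \Zn{16},\ \Zn{18},\ \Zn{20},\ \Zn{21},\ \ZZ{14}\}.$$
The modular curves attached to $S_1$ have genus 1, and those attached to $S_2$ have genus at least 2. Derickx and Najman \cite{dn} determined which groups occur over some cubic field of given signature and Galois group.

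Much less is known when the field is fixed. Najman \cite{naj} considered the following problems:

1) Determine $\Phi(K)$ for a given cubic field $K$.

2) For each group $G$, find the cubic field $M(G)$ with the smallest absolute discriminant over which $G$ occurs.

3) Determine how many elliptic curves over $K$ have torsion $G$.

He solved 1) for the fields of discriminant $-23$ and $49$, under a hypothesis that now follows from \cite{dehmz}. Bruin and Najman \cite{bn1} treated one more cubic field. These results rest on computations made for one field at a time. Our main result, Theorem \ref{main}, is a general rule for complex cubic fields with odd class number in which 2 is inert. Its first case is Najman's theorem for the discriminant $-23$. It shows, for example, that $\Phi(K)=S_0\cup S_1$ whenever $K$ is complex, has class number prime to 10, and $2,3,5,7,11$ are inert in $K$. It also determines $\Phi(K)$ up to the group $\Zn{11}$ for a positive proportion of all cubic fields.

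Problem 2) was left open in \cite{naj} for $\Zn{20}$ and $\ZZ{14}$, with the upper bounds 316 and 961 for the absolute discriminant. We finish it in Theorem \ref{small}. The first bound is not sharp, as $M(\Zn{20})$ has discriminant $-152$. The second is sharp, which is an easy consequence of \cite{bn2,nt}.

For $G\in S_2$, the answer to 3) in \cite{naj} is that the number is finite, by Faltings' theorem. In Theorem \ref{count} we bound it by $C^{\omega(\Delta)}$, where $\omega(\Delta)$ is the number of primes dividing the discriminant and $C$ is an absolute constant. For non-cyclic fields the bound holds even for the sum over all fields with the same quadratic resolvent.

We fall short in two respects. We cannot decide $\Zn{11}$ for a positive proportion of fields, and we do not prove that the conditions under which we obtain the whole of $\Phi(K)$ hold infinitely often. Nor do we obtain a bound in 3) that is independent of $K$.

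We construct points by the Eisenstein descent of Mazur \cite{maz2} and Gross \cite{gro}, in which a modular unit is evaluated at Heegner points. Karighattam \cite{kar} used the fundamental unit of a pure cubic field with odd class number in a similar way, for Mordell curves. Restrictions on the splitting of primes in fields generated by points of modular curves go back to Momose and Krumm; see \cite{nt}. We take from \cite{dn} the description of the cubic points of $X_1(20)$ and the use of discriminant curves. Curves and fields are always counted up to isomorphism.

\section{Torsion over complex cubic fields in which 2 is inert}

Throughout, $K$ is a cubic field with discriminant $\Delta$ and class number $h_K$. If $K$ is complex we view it inside $\mathbb R$, and $\eps>1$ is its fundamental unit, which has norm 1. We use the following known results.

\begin{itemize}
\item[(A)] $\Phi(K)\subset S_0\cup S_1\cup S_2$, and $\Zn{21}$ occurs only over $\Q(\zeta_9)^+$ \cite{dehmz}. If $\ZZ{14}\in\Phi(K)$, then $K$ is cyclic \cite[Theorem 1.2]{bn2} and 2 splits in $K$ \cite[\S3]{nt}.
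\item[(B)] Every group in $S_0$ occurs for infinitely many curves over $K$. If $\Delta\neq-44,49$, a group in $S_1$ occurs either for no curve or for infinitely many \cite[Theorems 2 and 12]{naj}.
\item[(C)] The curves $X_1(13)$, $X_1(16)$, $X_1(18)$ have genus 2, and their Jacobians have 19, 20 and 21 rational points. The geometric automorphism groups of $X_1(13)$ and $X_1(18)$ are dihedral of order 12. See \cite{naj,lmfdb}.
\item[(D)] For $N=16,20$ there are finitely many maps $X_1(N)\to\mathbb P^1$ of degree 3 over $\Q$, up to automorphisms of $\mathbb P^1$, and every cubic point lies in a rational fibre of one of them. Both curves have six rational points and no cubic cusps \cite[\S4]{dn}.
\end{itemize}

By (A) and (B), if $K$ is not cyclic and $\Delta\ne-44$, a group in $S_1$ lies in $\Phi(K)$ if and only if its modular curve has positive rank over $K$.

We begin with two lemmas that will be used to exclude the groups in $S_2$.

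\begin{lemma}\label{twenty}
We have $\Zn{20}\in\Phi(K)$ if and only if, for some $t\in\Q$, the field $K$ is generated by a root of one of the polynomials
\begin{gather}
x^3+x^2-x-t^4,\label{I}\\
s^3+(4-t^3)s^2+(6-4t^2)s+4(1-t).\label{II}
\end{gather}
In case \eqref{I} no prime $p\in\{2,3,5\}$ is inert in $K$, and the polynomial has a root in $\Q_p$ if $v_p(t)\geq0$. In case \eqref{II} the polynomial has a root in $\Q_2$.
\end{lemma}

\begin{proof}
The curve $X_1(20)$ has the model $y^3=x^3y^2+x^2y-x$ \cite[\S4]{dn}. Multiplying by $y$ and renaming $xy$ as $x$ gives the smooth plane quartic
\begin{equation}\label{quartic}
y^4=x^3+x^2-x.
\end{equation}
Its maps of degree 3 over $\Q$ are the projections from the six rational points $(1:0:0)$, $(0,0)$, $(\pm1,\pm1)$. The automorphism $(x,y)\mapsto(-1/x,y/x)$ has two orbits on these points, represented by $(1:0:0)$ and $(1,1)$. The lines $y=t$ give \eqref{I}, and the lines $(x,y)=(1+ts,1+s)$ give \eqref{II}. The two omitted lines meet the curve only in rational points. The first claim now follows from (A) and (D).

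Consider \eqref{I}, whose discriminant is $(1-t^4)(27t^4+5)$. If $v_p(t)<0$, this is $-3$ times a square in $\Q_p$. It is then not a square, so $p$ is not inert. If $v_p(t)>0$, then $0$ is a simple root modulo $p$. If $v_p(t)=0$, write the equation as $(x-1)(x+1)^2=t^4-1$. For $p=3,5$ it has the simple root 1 modulo $p$. For $p=2$ put $x=1+4z$ and apply Hensel's lemma to $z(1+2z)^2=(t^4-1)/16$.

Consider \eqref{II}, and put $n=v_2(t)$. If $n=0$, it reduces to $s^2(s+1)$. If $n>0$, its coefficients have valuations $0,2,1,2$. If $n<0$, they have valuations $0,3n,2n+2,n+2$, so one root has valuation $3n$ and two have valuation $1-n$. In each case the Newton polygon has a side of length one.
\end{proof}

The next lemma is a form of Chabauty's method for symmetric powers \cite{sik}.

\begin{lemma}\label{disc}
Let $X/\Q$ be a curve whose Jacobian has finitely many rational points. Let $c\in X(\Q)$ reduce to a smooth point $\bar c$ of a model over $\Z_2$, with completed local ring $\Z_2[[\xi]]$ and $\xi(c)=0$. Suppose that some regular differential has the expansion $(\xi+a_2\xi^2+\cdots)\,d\xi$ with $a_i\in\Z_2$. If $2$ is inert in $K$, then no point $P\in X(K)$ other than $c$ reduces to $\bar c$.
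\end{lemma}

\begin{proof}
Write $\xi(P)=2^nw$, where $n\geq1$ and $w$ is a unit of the field $K\otimes\Q_2$. The sum of the conjugates of $P-c$ is a torsion class, so the integral of the differential over it vanishes. Dividing this integral by $2^{2n-1}$ gives
$$\operatorname{Tr}w^2+\sum_{j\geq3}a_{j-1}\frac{2^{n(j-2)+1}}{j}\operatorname{Tr}w^j=0.$$
The coefficient for $j=4$ is even, and the others are divisible by 4. Hence $\operatorname{Tr}w\equiv\operatorname{Tr}w^4\equiv\operatorname{Tr}w^2\equiv0\pmod 2$, and then $\operatorname{Tr}w^2\equiv0\pmod4$. So $\frac12((\operatorname{Tr}w)^2-\operatorname{Tr}w^2)$ is even, and the characteristic polynomial of $w$ reduces to $T^3+1$. This is impossible, because $T^3+1$ is not a power of an irreducible polynomial over $\F_2$.
\end{proof}

We treat $X_1(13)$ and $X_1(18)$ together. Put $g=x^3+x^2-2x-1$ and $m=x^2+x$. The models in \cite{naj}, with $x$ replaced by $-x$ for $X_1(13)$, are $y^2=g^2+4em^2$, where $e=1$ for $X_1(13)$ and $e=2$ for $X_1(18)$. With $y=2w+g$ they become
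\begin{equation}\label{model}
w(w+g)=em^2.
\end{equation}
The automorphism $\rho(x,w)=(-1/(x+1),-w/(x+1)^3)$ has order 3. Together with the hyperelliptic involution $\iota$, it permutes transitively the six points with $x\in\{0,-1,\infty\}$. The function $\lambda=w/m$ is $\rho$-invariant and satisfies $\lambda g+(\lambda^2-e)m=0$. So $\lambda$ is the quotient map by $\rho$, and the cubic points in its rational fibres generate cyclic fields.

\begin{proposition}\label{inert}
If $K$ is not cyclic and $2$ is inert in $K$, then no group in $S_2$ occurs over $K$.
\end{proposition}

\begin{proof}
By (A), Lemma \ref{twenty} and Mazur's theorem, it remains to exclude a point $P\in X_1(N)(K)$ of degree 3 for $N=13,16,18$. Let $D$ be the sum of the conjugates of $P$, and let $\bar x\in\mathbb P^1(\F_8)$ be the reduction of $x(P)$.

Let $N=13$ or $18$. If $\bar x\in\mathbb P^1(\F_2)$, we may use $\rho$ and $\iota$ to make $P$ reduce to $(0,0)$ on \eqref{model}. This contradicts Lemma \ref{disc}, applied to $\xi=x$ and $-x\,dx/y$. Therefore $\bar x$ is a root of $x^3+x+1$ or of $\bar g=x^3+x^2+1$. We show that $D-D_0$ reduces to the trivial class for some rational fibre $D_0$ of $\lambda$. Since $J_1(N)(\Q)$ has odd order and the kernel of reduction is a pro-2 group, this gives $D\sim D_0$. Then $D$ is a fibre of $\lambda$, so $K$ is cyclic, a contradiction.

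For $N=13$ the model \eqref{model} is smooth over $\Z_2$. At a root of $x^3+x+1$ we have $\bar g=\bar m$, so $\lambda^2+\lambda+1=0$, which has no solution in $\F_8$. Hence $\bar g(\bar x)=0$, and $D$ has the same reduction as the fibre $\lambda=1$.

For $N=18$ the special fibre consists of the rational curves $w=0$ and $w=\bar g$, which meet in three nodes above the roots of $\bar g$. The model is regular, since $m$ is a unit at the nodes. In particular $P$ does not reduce to a node, so $\bar x$ is a root of $x^3+x+1$. Applying $\iota$ if necessary, we may assume that $P$ reduces to the component $w=0$. Let $D_0$ be the fibre $\lambda=0$, which reduces to the points $x=0,-1,\infty$ of that component. There the reduction of $D-D_0$ is the divisor of $(x^3+x+1)/m$. This function equals 1 at all three nodes, so it extends by 1 to the other component. The class of $D-D_0$ is thus trivial on the special fibre.

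Let $N=16$. The curve is $y^2=f(x)$ with $f=x(x^2+1)(x^2+2x-1)$. Six of the twenty rational classes of degree 3 have the form $2\infty+c$ with $c$ rational. These have a base point, so they do not contain $D$. The other fourteen are represented by $\infty+\{A(x)=0,\ y=B(x)\}$, where $(A,B)$ is one of
\begin{gather*}
(x^2+1,0),\quad(x^2+2x-1,0),\quad(x^2+x,\pm2x),\quad(x^2-x,\pm2x),\\
(x^2-1,\pm2),\quad(x^2-1,\pm2x),\quad((x+1)^2,\pm2x),\quad((x-1)^2,\pm(4x-2)).
\end{gather*}
This divisor is the polar divisor of $(y+B)/A$. So $P$ satisfies $y=tA-B$ for some $t\in\Q$, and the minimal polynomial of $x(P)$ is
$$(f-B^2)/A+2tB-t^2A.$$
If $v_2(t)<0$, its Newton polygon gives a root in $\Q_2$, which is impossible. Otherwise it reduces to $(x+1)^2(x+t)$ or to $(x+1)(x^2+tx+1)$. As there is no simple root in $\F_2$, the reduction is $(x+1)^3$. Substituting $x=1+2z$ and $y=2+4W$, we obtain the smooth equation
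$$W^2+W=2z+6z^2+9z^3+7z^4+2z^5.$$
Every $z\in\F_8\setminus\F_2$ satisfies $z^3=z+1$ or $z^3=z^2+1$, so $z^3+z^4$ has trace 1. Hence $z(P)$ reduces into $\F_2$, that is, $x(P)\equiv\pm1\pmod4$. Using $(x,y)\mapsto(-1/x,y/x^3)$ and the hyperelliptic involution, we may assume that $P$ reduces to $(z,W)=(0,0)$. This contradicts Lemma \ref{disc}, applied to $\xi=z$ and $z\,dz/(1+2W)$.
\end{proof}

We turn to $S_1$. Write $\eta_d=\eta(d\tau)$, where $\eta$ is Dedekind's function, and let $c_d$ be the cusp $1/d$ of $X_0(N)$. By Ligozat's criterion and formula \cite{lig}, each product $u=\prod\eta_d^{r_d}$ in Table 1 is a function on $X_0(N)$ over $\Q$ with the stated divisor. All cusps of these curves are rational.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}
\hline
$E$ & $N$ & $\ell$ & $u$ & $\operatorname{div}u$\\ \hline
$X_1(11)$ & 11 & 5 & $\eta_1^{12}/\eta_{11}^{12}$ & $5(c_1-c_{11})$\\ \hline
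$X_1(14)$ & 14 & 2 & $\eta_2\eta_7^7/(\eta_1\eta_{14}^7)$ & $2(c_7-c_{14})$\\ \hline
$X_1(15)$ & 15 & 2 & $\eta_3\eta_5^5/(\eta_1\eta_{15}^5)$ & $2(c_5-c_{15})$\\ \hline
$X_1(2,12)$ & 24 & 2 & $\eta_2\eta_8^2\eta_{12}^9/(\eta_4^3\eta_6^3\eta_{24}^6)$ & $2(c_{12}-c_{24})$\\ \hline
$X_1(2,10)$ & 40 & 2 & $\eta_2\eta_8^2\eta_{20}^{15}/(\eta_4^3\eta_{10}^5\eta_{40}^{10})$ & $6(c_{20}-c_{40})$\\ \hline
\end{tabular}
\medskip

\textbf{Table 1.}
\end{center}

\begin{proposition}\label{heegner}
Let $K$ be complex and let $(E,N,\ell)$ be a row of Table 1. If every prime dividing $N$ is inert in $K$ and $\ell\nmid h_K$, then $E(K)$ is infinite.
\end{proposition}

\begin{proof}
Write $\operatorname{div}u=\ell D$ and $J=J_0(N)$. We first check that $[D]$ lies in an abelian subvariety $B\subset J$ which is $\Q$-isogenous to a power of $E$. In the first four rows $J$ itself is isogenous to $E$.

For $N=40$, the curve $E$ has conductor 20. The cusp forms of weight 2 and level 40 have the basis $f_{20}(\tau),f_{20}(2\tau),f_{40}(\tau)$, where the newforms $f_{20}$ and $f_{40}$ involve only odd powers of $q$. The automorphism $U:\tau\mapsto\tau+\frac12$ acts on this basis by $\operatorname{diag}(-1,1,-1)$. The Fricke involution $W$ interchanges the first two lines and preserves the third. So $\nu=WUWU$ acts by $\operatorname{diag}(-1,-1,1)$, and $B=(\nu-1)J$ is the old subvariety, which is isogenous to $E^2$. Moreover $\nu$ is an involution of a curve of genus 3 with quotient of genus 1, so it has a fixed point $P_0$. As $\nu(c_{40})=c_{20}$, we get $[c_{20}-c_{40}]=(\nu-1)[c_{40}-P_0]\in B$.

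Let $F=\Q(\sqrt\Delta)$ and $L=KF$, and let $\sigma$ generate $\operatorname{Gal}(L/F)$. Let $\mathcal O$ be the quadratic order of discriminant $\Delta$. The field $L$ lies in the ring class field of $\mathcal O$, and corresponds to a surjection $\chi:\operatorname{Pic}\mathcal O\to\Z/3\Z$. For a lattice $\fa$ homothetic to $\Z+\Z\tau$, put $\kappa(\fa)=\log(\sqrt{\operatorname{Im}\tau}\,|\eta(\tau)|^2)$. Let $\kappa_j$ be the sum of $\kappa(\fa)$ over the classes with $\chi(\fa)=j$. The class number formula of Dedekind and Meyer \cite{mey}, which is Kronecker's limit formula for $\zeta_K/\zeta$, states that
\begin{equation}\label{cnf}
\kappa_1-\kappa_0=\kappa_2-\kappa_0=h_K\log\eps.
\end{equation}

Each prime $p\mid N$ is inert in $K$. It is therefore prime to $\Delta$ and splits in $F$, and a prime $\mathfrak n_p$ of $\mathcal O$ above it has $\chi(\mathfrak n_p)\neq0$. Fix these primes, and define $\mathfrak n_d$ for $d\mid N$ by complete multiplicativity. The Heegner points $x_\fa=(\mathbb C/\fa,\ \fa\mathfrak n_N^{-1}/\fa)$ of $X_0(N)$ are defined over the ring class field. Its Galois group over $F$ permutes them by translation in $\operatorname{Pic}\mathcal O$ \cite{gro}. So the divisors $Z_j=\sum_{\chi(\fa)=j}x_\fa$ are defined over $L$, and $\sigma$ permutes them cyclically.

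If $\tau$ represents $x_\fa$, then $\Z+\Z d\tau$ is homothetic to $\fa\mathfrak n_d^{-1}$. Since $\sum r_d=0$, we have
$$\log|u(x_\fa)|^2=\sum_{d\mid N}r_d\,\kappa(\fa\mathfrak n_d^{-1})-\frac12\sum_{d\mid N}r_d\log d.$$
Put $\alpha_j=u(Z_j-Z_{j+1})\in L^\times$ and $R_j=\sum_{\chi(\mathfrak n_d)=j}r_d$. Complex conjugation generates $\operatorname{Gal}(L/K)$, so \eqref{cnf} gives
\begin{equation}\label{norm}
N_{L/K}(\alpha_j)=|\alpha_j|^2=\eps^{h_K(R_{j+1}-R_j)}.
\end{equation}
The numbers $R_j$ are not all congruent modulo $\ell$. For $N=11$ they are $12$, $-12$ and $0$. In the other rows let $p,p'$ be the primes dividing $N$, and let $\zeta$ generate $\F_4^\times$. Table 1 shows that, up to a power of $\zeta$,
$$\sum_jR_j\zeta^j=(1+\zeta^{\chi(\mathfrak n_p)})(1+\zeta^{\chi(\mathfrak n_{p'})})\neq0\quad\text{in }\F_4.$$
As $\ell\nmid h_K$, it follows from \eqref{norm} that some $\alpha_j$ is not an $\ell$-th power in $L$.

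Evaluation of $u$ on divisors of degree zero induces the descent homomorphism $J(L)\to L^\times/L^{\times\ell}$ attached to the $\ell$-torsion point $[D]$. Since $[D]\in B$, it factors through $B^\vee(L)$, by means of the map $J\to B^\vee$ dual to the inclusion. So the image $z$ of $[Z_j-Z_{j+1}]$ in $B^\vee(L)$ is not divisible by $\ell$. Also $z+\sigma z+\sigma^2z=0$.

Suppose that $E(K)$ is finite. Then $E(L)\otimes\Q$ does not contain the irreducible two-dimensional representation of $\operatorname{Gal}(L/\Q)$. Hence $\sigma$ acts trivially on $B^\vee(L)\otimes\Q$, and $z$ is torsion. The curve $E$ has a rational point of order $\ell\in\{2,5\}$, so every finite subextension of $\Q(B^\vee[\ell^\infty])=\Q(E[\ell^\infty])$ has degree prime to 3. The $\ell$-primary part of $z$ is therefore fixed by $\sigma$. It is then killed by 3, so it is zero. Thus $z$ is divisible by $\ell$, a contradiction.
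\end{proof}

We call a prime $p\in\{3,5,7,11\}$ \emph{obstructing} for the complex field $K$ if it satisfies two conditions. First, $p\mathcal O_K=\p\q$ with $\p$ of degree 1 and $\q$ of degree 2. Secondly, modulo $\p$ the unit $\eps$ is not a square if $p\leq7$, and is not a fifth power if $p=11$.

The models in \cite{naj} of $X_1(14)$, $X_1(15)$, $X_1(2,10)$ and $X_1(2,12)$ can be written as $y^2=x(x^2+ax+b)$, where respectively
\begin{equation}\label{ab}
(a,b)=(-11,32),\ (-7,16),\ (1,-1),\ (-1,1).
\end{equation}
The corresponding values of $b'=a^2-4b$ are $-7$, $-15$, $5$ and $-3$.

\begin{proposition}\label{descent}
Let $K$ be complex.\\
a) Let $E$ be one of the curves \eqref{ab}. Suppose that $h_K$ is odd, that one prime $p\mid b'$ is obstructing, and that all other primes dividing $2b'$ are inert. Then $E(K)$ is finite.\\
b) If $5\nmid h_K$ and $11$ is obstructing, then $X_1(11)(K)$ is finite.
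\end{proposition}

\begin{proof}
a) Let $E'$ be the 2-isogenous curve $y^2=x((x-a)^2-4b)$. Let $\delta$ and $\delta'$ be the usual maps from $E(K)$ and $E'(K)$ to $K^\times/K^{\times2}$ given by $x$. The product of the orders of their images is $2^{r+2}$, where $r$ is the rank. We have $K^\times/K^{\times2}=\Q^\times/\Q^{\times2}\times H$, where $H$ is the kernel of the norm. Since $\delta$ turns traces into norms, $\delta E(K)=\delta E(\Q)\times(\delta E(K)\cap H)$, and likewise for $\delta'$. As $E(\Q)$ is finite, it suffices to show that both images meet $H$ trivially. Note that an element of $H$ is positive and has even valuation at every inert prime.

Let $\alpha\in\delta E(K)\cap H$. Its valuation is even at the primes not dividing $b$, and also at 2. As $h_K$ is odd, $\alpha$ is $1$ or $\eps$. Modulo $\q$ the curve is $y^2=x(x+a/2)^2$, and $b$ and $-a/2$ are nonzero squares in $\F_{p^2}$. It follows that $\delta$ is trivial on $E(K_\q)$. But $\eps$ is not a square modulo $\q$, because its norm from $\F_{p^2}$ to $\F_p$ is the inverse of $\eps\bmod\p$. So $\alpha=1$.

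Next we claim that, for a point of $E'$ over $k=K\otimes\Q_2$, the class $\delta'$ is represented by a unit congruent to $\pm1$ modulo 4. Write $\approx$ for equality modulo squares.
\begin{itemize}
\item If $v(x)\neq0$, then $v(x)$ is even. We have $x\approx1-2a/x+b'/x^2$ for $v(x)<0$, and $x\approx b'-2ax+x^2$ for $v(x)>0$. The point $(0,0)$ maps to $b'$.
\item If $x$ and $x-a$ are units, then $x\approx1-4b/(x-a)^2$.
\item Let $x=a+2z$ with $z$ integral, so that $x\approx z^2-b$ unless $y=0$. If $\bar z\in\F_2$, then $x\equiv\pm1\pmod 4$. If $\bar z\notin\F_2$ and $4\mid b$, then $x\approx1-b/z^2$.
\item In the remaining case $\bar z\notin\F_2$ and $b=-a=\pm1$. We get $1+2z\approx1-2z/(z+1)^2$ if $a=1$, and $1+2(z-1)\approx1-2/(z+1)$ if $a=-1$. A square that is $1$ modulo 2 is $1$ modulo 4. Both relations therefore give $(\bar z+1)^2=1$, so this case does not arise.
\end{itemize}

Now let $\alpha\in\delta'E'(K)\cap H$. Its norm is a square, so the sign in the claim is $+$, and $K(\sqrt\alpha)/K$ is unramified at 2. The valuation of $\alpha$ is even at the primes not dividing $b'$ and at the inert primes. It is even at $\p$ because $v_\p(\alpha)+2v_\q(\alpha)$ is even. So the extension is unramified at every place other than $\q$. The ray class group modulo $\q$ has odd order, since $h_K$ is odd and $\eps$ is not a square modulo $\q$. Hence $\alpha=1$.

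b) Let $E=X_1(11)$, and let $\phi:E\to E'$ be the isogeny with kernel $E(\Q)\simeq\Zn5$. We have embeddings
$$E(K)/\hat\phi E'(K)\hookrightarrow K^\times/K^{\times5},\qquad E'(K)/\phi E(K)\hookrightarrow\operatorname{Hom}(G_K,\Zn5).$$
Over $\Z[1/11]$ the curves have good reduction, and the kernels of $\phi$ and $\hat\phi$ are $\Zn5$ and $\mu_5$. So away from 11 the first image has valuations divisible by 5, and the second is unramified. Over $\Q_{11}$ the curve $E$ is a Tate curve $\mathbb G_m/q^\Z$ with $v(q)=1$, so $\ker\phi=\mu_5$ there. Thus $\hat\phi$ is the projection $\mathbb G_m/q^{5\Z}\to\mathbb G_m/q^\Z$, which is surjective over every finite extension of $\Q_{11}$.

As $5\nmid h_K$, the first image consists of powers of $\eps$ that are fifth powers at $\p$, so it is trivial. The second consists of characters of the ray class group modulo 11. The 5-part of this group is the quotient of $(\Zn5)^2$ by the nonzero image of $\eps$, and has order 5. Hence $|E(K)/5E(K)|\leq5$, and the rank is 0.
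\end{proof}

\begin{theorem}\label{main}
Let $K$ be a complex cubic field with odd class number in which $2$ is inert. Then $S_0\subset\Phi(K)\subset S_0\cup S_1$, and every group in $\Phi(K)$ occurs for infinitely many curves. Moreover:\\
a) Let $(p,G)$ be one of
$$(3,\ZZ{12}),\quad(5,\ZZ{10}),\quad(7,\Zn{14}),\quad(11,\Zn{11}),$$
and for $p=11$ assume that $5\nmid h_K$. Then $G\in\Phi(K)$ if $p$ is inert, and $G\notin\Phi(K)$ if $p$ is obstructing.\\
b) We have $\Zn{15}\in\Phi(K)$ if $3$ and $5$ are both inert, and $\Zn{15}\notin\Phi(K)$ if one of them is inert and the other is obstructing.
\end{theorem}

\begin{proof}
The first assertion follows from (A), (B) and Proposition \ref{inert}. The ranks needed for a) and b) are given by Propositions \ref{heegner} and \ref{descent}.
\end{proof}

\begin{corollary}\label{cor}
Let $K$ be a complex cubic field with odd class number in which $2,3,5,7$ are inert. Then $\Phi(K)\setminus\{\Zn{11}\}$ consists exactly of the nineteen groups
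$$\Zn n,\ n=1,\ldots,10,12,14,15,\qquad\ZZ{2n},\ n=1,\ldots,6.$$
Such fields make up a positive proportion of all cubic fields, ordered by $|\Delta|$. If in addition $11$ is inert and $5\nmid h_K$, then $\Phi(K)=S_0\cup S_1$.
\end{corollary}

\begin{proof}
Only the proportion needs proof. The complex cubic fields in which $2,3,5,7$ are inert have positive density \cite{dh}. The average order of $\operatorname{Cl}(K)[2]$ over them is $3/2$ \cite[Theorem 1]{bv}. So at least half of them have odd class number.
\end{proof}

\textbf{Remark 1.} For $\Delta=-23$ we have $\eps^3=\eps+1$, and 2 and 3 are inert. Modulo the primes of degree one above $5$, $7$, $11$, the unit $\eps$ is $2$, $5$, $6$, so these primes are obstructing. We recover $\Phi(K)=S_0\cup\{\ZZ{12}\}$, which is \cite[Theorem 3]{naj}.

For $\Delta=-31$ we have $\eps^3=\eps^2+1$, and $2,5,7$ are inert. Modulo the primes of degree one above 3 and 11, the unit $\eps$ is $2$ and $5$. So $\Phi(K)=S_0\cup\{\Zn{14},\ZZ{10}\}$.

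Finally, let $K=\Q(\theta)$ with $\theta^3+\theta^2+17=0$, so that $\Delta=-7871$. The primes $2,3,5,7,11,23$ are inert. The primes of degree one above $13$, $17$ and $19$ are generated by $\theta+2$, $\theta$, $\theta+1$ and $\theta-1$. Minkowski's bound is less than 26, so $h_K=1$. Thus $\Phi(K)$ consists of exactly the twenty groups in $S_0\cup S_1$.

\medskip
\textbf{Remark 2.} The Cohen--Martinet heuristics suggest that a positive proportion of the fields in Corollary \ref{cor} have 11 inert and $5\nmid h_K$. This would give the exact list for a positive proportion of cubic fields. We have not been able to prove it.

\section{The smallest cubic fields for the remaining torsion groups}

By (A), $M(\Zn{21})=\Q(\zeta_9)^+$. In this section we treat the two groups left open in \cite{naj}. The splitting conditions of Lemma \ref{twenty} do not suffice for $\Zn{20}$, so we add a condition on units.

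\begin{lemma}\label{units}
Let $K$ be a complex cubic field with odd class number, generated by a root of \eqref{II}.\\
a) If $2\mathcal O_K=\p\q$ with $\q$ of degree $2$, then every unit of $K$ is $\pm1$ modulo $\p^4$.\\
b) If $2\mathcal O_K=\p\q^2$ and $-\Delta$ is not a square in $\Q_2$, then every unit of $K$ is $\pm1$ modulo $\p^3$.
\end{lemma}

\begin{proof}
Let $(x,y)=(1+ts,1+s)$ be the corresponding point of \eqref{quartic}. From $y^4=x(x^2+x-1)$, all valuations of $x$ are divisible by 4. From \eqref{II}, the norm of $x$ is $(1-t)^4>0$. So $x=\eps^k\beta^4$ with $k\in\Z$ and $\beta\in K$. The discriminant of \eqref{II} is $4Q(t)$, where
$$Q(t)=4t^9-12t^8+16t^7-47t^6+168t^5-308t^4+300t^3-156t^2+40t-4.$$
Put $n=v_2(t)$. Recall that $K_\p=\Q_2$, and that the fourth powers in $\Z_2^\times$ form the group $1+16\Z_2$.

If $n>0$, then $-Q(t)/4\equiv1-t(t+2)\equiv1\pmod8$. So $-\Delta$ is a square in $\Q_2$, which is excluded in both a) and b).

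If $n=0$, then $Q(t)\equiv1\pmod4$, so 2 is unramified and we are in case a). At $\p$ the element $s$ is odd. Hence $x$ is even, and so divisible by 16. Then $-x=y^4/(1-x-x^2)$ is a fourth power in $\Q_2$. This means that $\eps^k\equiv-1\pmod{16}$, so $\eps\equiv-1\pmod{16}$.

Let $n<0$. At $\p$ we have $v(x)=4n$. The relation $x^3(1+x^{-1}-x^{-2})=y^4$ shows that $x$ is a fourth power there, so $\eps^k\equiv1\pmod{16}$. At $\q$, with $v(2)=1$, we have $v(s)=1-n\geq2$ and $v(x-1)=1$. From $(x-1)(x+1)^2=y^4-1$ we get $v(x+1)\geq3/2$.

In case a) this says that $x\equiv-1\pmod4$ in $K_\q$, so $x$ is not a square. Then $k$ is odd, and $\eps\equiv1\pmod{16}$ at $\p$. In case b) the fourth power of any unit of $K_\q$ is $1$ modulo 4, so $x$ is not a fourth power. Then $4\nmid k$, so $\eps^2\equiv1\pmod{16}$ and $\eps\equiv\pm1\pmod8$ at $\p$.
\end{proof}

\begin{theorem}\label{small}
The field $M(\Zn{20})$ is the cubic field of discriminant $-152$. The field $M(\ZZ{14})$ is the cubic field of discriminant $961$.
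\end{theorem}

\begin{proof}
Let $z^3+5z+2=0$, and put $x=1/(z+2)$ and $y=2x-1$. Then $16x^3-17x^2+6x-1=0$, and
$$y^4-(x^3+x^2-x)=(x-1)(16x^3-17x^2+6x-1)=0.$$
This cubic point of \eqref{quartic} is the case $t=1/2$ of \eqref{II}. The polynomial $z^3+5z+2$ is irreducible and has discriminant $-2^5\cdot19$. Every cubic field has $v_2(\Delta)\in\{0,2,3\}$, so $\Q(z)$ has discriminant $-152$.

There are seventeen cubic fields with $|\Delta|<152$, and all have class number 1 \cite{lmfdb}. The prime 2 is inert in those with $\Delta=-23,-31,49,81,-87,-135$, so Lemma \ref{twenty} excludes them. The other eleven are listed in Table 2. There $\theta$ is a root of the given polynomial, and the last column is the residue of $\theta$ in $\mathcal O_K/\p^4=\Zn{16}$.

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\Delta$ & Polynomial & Inert prime & $2\mathcal O_K$ & Unit & $\theta$\\ \hline
$-44$ & $x^3-x^2+x+1$ & 3 & $\p^3$ & & \\ \hline
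$-59$ & $x^3+2x-1$ & 3 & $\p\q$ & $\theta$ & 3\\ \hline
$-76$ & $x^3-2x-2$ & 5 & $\p^3$ & & \\ \hline
$-83$ & $x^3+x^2+x+2$ & 3 & $\p\q$ & $\theta+1$ & 2\\ \hline
$-104$ & $x^3-x-2$ & 3 & $\p\q^2$ & $\theta^2+\theta+1$ & 6\\ \hline
$-107$ & $x^3-x^2+3x-2$ & 3 & $\p\q$ & $\theta-1$ & 10\\ \hline
$-108$ & $x^3-2$ & & $\p^3$ & & \\ \hline
$-116$ & $x^3-x^2-2$ & 3 & $\p\q^2$ & $\theta^2+\theta+1$ & 3\\ \hline
$-139$ & $x^3-x^2+x+2$ & 5 & $\p\q$ & $\theta+1$ & 10\\ \hline
$-140$ & $x^3+2x-2$ & 3 & $\p^3$ & & \\ \hline
$148$ & $x^3-x^2-3x+1$ & 3 & $\p^3$ & & \\ \hline
\end{tabular}
\medskip

\textbf{Table 2.}
\end{center}

None of these fields comes from \eqref{II}. If 2 is totally ramified, this follows from Lemma \ref{twenty}. In the other six fields the listed units are $3,3,11,9,13,11$ modulo $\p^4$, contrary to Lemma \ref{units}. Part b) of that lemma applies because $104$ and $116$ are not squares in $\Q_2$.

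The inert primes in the table exclude \eqref{I} for every field except $\Q(\sqrt[3]2)$. In that field 2 and 3 are totally ramified, so Lemma \ref{twenty} gives $t=a/b$ in lowest terms with $6\mid b$. Put $b=3c$. The discriminant of \eqref{I} is $-3$ times a square, so $(a^4-b^4)(a^4+15c^4)$ is a square. The two factors differ by $96c^4$ and are prime to $6c$, so they are coprime. Hence $a^4-b^4$ is a nonzero square, which Fermat proved to be impossible.

By (A), a field over which $\ZZ{14}$ occurs is cyclic, and 2 splits in it. The cyclic cubic fields with $\Delta<961$ have conductors $7,9,13,19$, and 2 is not a cube modulo any of these. Over the field of conductor 31 the group does occur \cite[Proposition 11]{naj}.
\end{proof}

\section{The number of elliptic curves with torsion in $S_2$}

For the groups in $S_0\cup S_1$, problem 3) was settled in \cite{naj}. For $S_2$, Proposition \ref{inert} shows that the number is zero if $K$ is not cyclic and 2 is inert. We now give a bound valid for every cubic field. Like Silverman's bound for twists of a fixed curve \cite{sil}, it combines a bound for points in terms of the rank with a descent on a fixed Galois module.

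We use the theorem of Dimitrov, Gao and Habegger \cite{dgh}: for a curve $X$ of genus at least 2 over a number field $k$,
\begin{equation}\label{unif}
|X(k)|\leq c^{\,1+\operatorname{rank}\operatorname{Jac}(X)(k)},
\end{equation}
where $c$ depends only on the genus and on $[k:\Q]$.

A map $f:X\to\mathbb P^1$ of degree 3 has a \emph{discriminant curve} $Y_f$. This is the double cover of $\mathbb P^1$ obtained by adjoining the square root of the discriminant of $f$. It is branched exactly at the fibres of ramification type $(2,1)$. Derickx and Najman \cite[\S4]{dn} computed all the curves $Y_f$ for $X_1(16)$ and $X_1(20)$, and each has genus at least 2. We need the analogous fact for two more curves.

\begin{lemma}\label{genus}
Let $X$ be $X_1(13)$ or $X_1(18)$, and let $f:X\to\mathbb P^1$ be a map of degree $3$ over $\Q$ whose fibres are not those of $\lambda$. Then $Y_f$ has genus at least $2$.
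\end{lemma}

\begin{proof}
The ramification divisor of $f$ has degree 8. If $f$ is totally ramified at $n$ points, then $Y_f$ has $8-2n$ branch points, so we must show that $n\leq1$. If $n=4$, then $f$ is geometrically a cyclic cover. By (C) its group is $\langle\rho\rangle$, which is excluded.

Suppose that $n$ is 2 or 3. Let $J$ be the Jacobian of $X$, and let $\Sigma\subset J[3]\setminus\{0\}$ be the set of differences of two distinct totally ramified points. Every Galois element acts on $\Sigma$ with order at most 3, so it has an eigenvalue $\pm1$ on $J[3]$.

By \eqref{model}, $X_1(13)$ has six points over $\F_2$ and six over $\F_4$. Its Frobenius polynomial at 2 is thus $T^4+3T^3+5T^2+6T+4$. This takes the values 19 and 1 at $T=\pm1$, a contradiction.

The curve $X_1(18)$ has six points over $\F_5$. So $|J(\F_5)|\leq36$, and (C) gives $|J(\F_5)|=21$. A Frobenius element $\varphi$ at 5 therefore has the polynomial $T^4-5T^2+25\equiv(T^2-1)^2\pmod3$. Its generalized eigenspaces $V_\pm\subset J[3]$ are $\rho$-stable planes. The polynomial takes the value 21 at $\pm1$, so each plane contains a single eigenline of $\varphi$, and $\rho$ fixes these lines pointwise.

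We claim that $\Sigma$ is $\rho$-stable. If $\varphi^2$ acts trivially on $\Sigma$, then $\Sigma$ lies in the sum of the two eigenlines, and the claim holds. Otherwise $\varphi$ permutes the three totally ramified points $P,Q,R$ cyclically, and $\Sigma\subset V_+$. No element of $\Sigma$ is then fixed by $\varphi$. Indeed, $P-Q\sim Q-R$ would make $Q$ a Weierstrass point, and $|3Q|$ would have a base point. The six vectors of $V_+$ outside the eigenline form one orbit under $\varphi$ and $-1$. So they make up $\Sigma$, and the claim holds again.

Hence $\rho P+Q'\sim P'+\rho Q$ for some totally ramified points $P\neq Q$ and $P'\neq Q'$. These two divisors are equal or canonical, so $\rho P=P'$ or $\rho P=\iota Q'$. Thus $\rho$ takes the pencil of $f$ to itself or to its image under $\iota$. As $\rho$ has order 3 and commutes with $\iota$, it fixes the pencil.

Since $1+\rho+\rho^2=0$ on $J$, at most three rational classes of degree 3 are fixed by $\rho$. One is the pencil of $\lambda$, which $\iota$ preserves. By (C), $\langle\rho\rangle$ is the group of diamond operators. So a second one is the pencil of the forgetful map $X_1(18)\to X_1(9)$, whose ramification indices are at most 2. Its image under $\iota$ is the third, because $\iota$ acts as $-1$ on $J$. None of these is the pencil of $f$, a contradiction.
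\end{proof}

\begin{theorem}\label{count}
There is an absolute constant $C$ with the following properties.\\
a) Let $d\neq1$ be a squarefree integer. There are at most $C^{1+\omega(d)}$ pairs $(K,E)$ in which $K$ is a cubic field with $\Q(\sqrt\Delta)=\Q(\sqrt d)$ and $E(K)_{tors}\in S_2$. In particular, $\Phi(K)\subset S_0\cup S_1$ for all but finitely many such $K$.\\
b) Over any cubic field $K$, at most $C^{\omega(\Delta)}$ elliptic curves have torsion in $S_2$. This number is $O_\gamma(|\Delta|^\gamma)$ for every $\gamma>0$.
\end{theorem}

\begin{proof}
Fix a finite $G_\Q$-module $V$ killed by a prime. The classes in $H^1(\Q,V)$ that are unramified outside a set of $n$ primes form a space of dimension $O_V(1+n)$. Indeed, each further prime outside a fixed finite set adds at most $\dim V$ to the dimension.

a) The field $K$ is not cyclic. By (A), a pair $(K,E)$ gives a cubic point on $X_1(N)$ with $N\in\{13,16,18,20\}$. This point lies in a rational fibre of one of finitely many maps $f$ of degree 3. For $N=16,20$ this is (D), and for $N=13,18$ it follows from (C) and the Riemann--Roch theorem. The map is not $\lambda$, because $K$ is not cyclic. So $Y_f$ has genus at least 2.

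The fibre gives a rational point on the quadratic twist of $Y_f$ by $d$, and this point determines the pair. The 2-torsion of the Jacobian of the twist does not depend on $d$. By 2-descent, its rank over $\Q$ is $O(1+\omega(d))$. Now apply \eqref{unif} over $\Q$.

b) We have $\omega(\Delta)\geq1$. So for non-cyclic $K$ the bound follows from a), after enlarging $C$. Let $K$ be cyclic with Galois group $\langle\sigma\rangle$, and let $J$ be the Jacobian of the modular curve of a group in $S_2$. Let $A$ be the kernel of the trace $\operatorname{Res}_{K/\Q}J\to J$. Then $\operatorname{rank}J(K)=\operatorname{rank}J(\Q)+\operatorname{rank}A(\Q)$. The element $\sigma$ acts on $A$ as a primitive cube root of unity, and $A[1-\sigma]\simeq J[3]$. Moreover $A$ has good reduction at every prime $p\nmid\Delta$ at which $J$ does. Descent by $1-\sigma$ gives $\operatorname{rank}J(K)=O(\omega(\Delta))$, and we apply \eqref{unif} over $K$. The last assertion holds because $\omega(\Delta)=o(\log|\Delta|)$.
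\end{proof}

\end{document}
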